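\documentclass[11pt,oneside]{amsart}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother
\newreptheorem{theorem}{Theorem}
\newreptheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
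\newcommand{\id}{\mathrm{id}}
\newcommand{\df}{d_{\mathrm{free}}}

\begin{document}

\title{Slice disks modulo local knotting and stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier and Miller proved that every generalized square knot bounds infinitely many fibered, homotopy-ribbon disks that are pairwise nonisotopic modulo local knotting. We study how many stabilizations such a family can survive. For every $k$, the sum of $k$ copies of a generalized square knot bounds infinitely many fibered, homotopy-ribbon disks that remain pairwise nonisotopic after local knotting and $k-1$ stabilizations.

In the other direction, any two slice disks for a $b$--bridge knot become isotopic rel.\ boundary after local knotting and $b-1$ stabilizations. This answers a question of Meier and Miller in the negative. The bound is optimal for every $b\geq 2$, even for infinite families: there are $b$--bridge knots with infinitely many slice disks, any two of which need exactly $b-1$ stabilizations.
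\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This paper is about how different two slice disks for the same knot can be. A disk in $B^4$ can always be changed by \emph{local knotting}, that is, by connected sum with a 2--knot. Since this operation has nothing to do with the boundary knot, it is natural to disregard it. Meier and Miller showed that infinitely many disks may still remain. For coprime $p,q>1$, let $Q_{p,q}=T_{p,q}\#\overline T_{p,q}$ denote the generalized square knot.

\begin{theorem}[{\cite[Theorem~1.2]{MM}}]
\label{thm:MM}
There are infinitely many fibered, homotopy-ribbon disks for $Q_{p,q}$, no two of which are isotopic modulo local knotting.
\end{theorem}

Any two slice disks for a knot do become isotopic after enough \emph{stabilizations}, or 1--handle additions~\cite{BS}. The \emph{generalized stabilization distance} $d(D,D')$ of Miller and Powell~\cite{MP} is the number of stabilizations of each disk needed to make $D$ and $D'$ isotopic rel.\ boundary, when local knotting is free of charge. We write $\df(D,D')$ for the same count when the isotopy may move the boundary, so $\df\leq d$. Theorem~\ref{thm:MM} provides an infinite family with pairwise distances $\df\geq1$. Pairs of disks at large distance are known~\cite{MP,JZ,Guth}, but in those examples the knot changes as the distance grows. Meier and Miller asked whether this is necessary.

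\begin{question}[{\cite[Question~1.7]{MM}}]
\label{quest:unbounded}
Can $d$ be unbounded on the set of slice disks for a single knot?
\end{question}

Our first result strengthens Theorem~\ref{thm:MM}, which is the case $k=1$, so that it holds after any prescribed number of stabilizations.

\begin{reptheorem}{thm:fibered}
Let $p>q>1$ be coprime and let $k\geq1$. The knot $\#^kQ_{p,q}$ bounds infinitely many fibered, homotopy-ribbon disks, any two of which satisfy $\df\geq k$. If $q=2$, these disks can be taken to be ribbon.
\end{reptheorem}

Large distances within an infinite family do not require the knot to be composite.

\begin{repcorollary}{coro:hyperbolic}
For each $k\geq1$ there are infinitely many hyperbolic knots, each of which bounds infinitely many ribbon disks with pairwise distances $\df\geq k$.
\end{repcorollary}

The strongest conceivable form of Theorem~\ref{thm:fibered} would use one knot for all $k$. Our second result rules this out, for arbitrary slice disks. Thus the answer to Question~\ref{quest:unbounded} is `No'.

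\begin{reptheorem}{thm:bridge}
Let $K$ be a slice knot with bridge number $b$. Any two slice disks $D$ and $D'$ for $K$ satisfy $d(D,D')\leq b-1$.
\end{reptheorem}

For $b=1$, this is the familiar fact that the unknot has one slice disk modulo local knotting. For $Q_{p,q}$, Meier and Miller observed that their fibered disks are at distance at most $(p-1)(q-1)$ from one another. Theorem~\ref{thm:bridge} gives $2(q-1)$, for all slice disks. Our third result shows that the bound cannot be lowered for any $b$, even if one allows the boundary to move and asks only for one close pair in each infinite family.

\begin{reptheorem}{thm:sharp}
Let $b\geq 2$, let $J$ be a nontrivial 2--bridge slice knot, and let $K=\#^{b-1}J$, which has bridge number $b$. Then $K$ bounds infinitely many slice disks, any two of which satisfy $\df=d=b-1$.
\end{reptheorem}

To prove Theorem~\ref{thm:bridge}, we use local knots built from the disks themselves, and compare $D\#(\overline D\cup D')$ with $D'\#(\overline D\cup D)$. These two surfaces contain the same three disks, joined in two different ways. We pass from one to the other by pulling $K$ back along a function of two variables that has a single saddle, and then moving the critical value. The three disks are never altered, which is why the cost depends only on $K$. The two ways of joining the disks are closely related to the summand-swapping construction of Juh\'asz and Zemke~\cite{JZ}, who used it to obtain lower bounds. The number $b-1$ also appears in Satoh's bound for the unknotting number of a twist-spun knot~\cite{Satoh}.

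Our lower bounds use the Alexander module method of Miller and Powell~\cite{MP}; see also Miyazaki~\cite{Miyazaki}. The disks in Theorem~\ref{thm:fibered} are boundary sums of disks constructed by Meier and Zupan~\cite{MZ1,MZ2}. For the square knot, their Alexander modules were studied in~\cite[Section~6]{MM}.

\subsection{Directions for future work}

The disks that we construct for Theorem~\ref{thm:sharp} are not homotopy-ribbon, and we have not shown that the fibered disks of Theorem~\ref{thm:fibered} attain the bound of Theorem~\ref{thm:bridge}. For $q=2$, their distances lie between $k$ and $2k=b-1$.

\begin{question}
Is there a knot of bridge number $b\geq2$ with infinitely many homotopy-ribbon disks at pairwise distance $b-1$?
\end{question}

When $J$ is the stevedore knot, the knot $K$ of Theorem~\ref{thm:sharp} has genus $b-1$. So the following bound, if true, would also be optimal.

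\begin{question}
Do any two slice disks for $K$ satisfy $d\leq g(K)$?
\end{question}

\section{Definitions}
\label{sec:definitions}

Here we fix conventions and record the lower bound that is used in all of our examples.

\subsection{Notation}

We work in the smooth category. Surfaces in $B^4$ are neatly embedded and orientable, and $I=[0,1]$. If $N$ is a knot in $S^3$ or a connected surface in $B^4$, then $\pi(N)$ is the fundamental group of its exterior. The \emph{Alexander module} $\Aa(N)$ is the abelianization of the commutator subgroup of $\pi(N)$. It is a finitely generated module over $\Lambda=\Z[t^{\pm1}]$, where $t$ acts by conjugation by a meridian, and $(1-t)\Aa(N)=\Aa(N)$. We put $\Aa_\Q(N)=\Aa(N)\otimes\Q$.

A slice disk $D$ for $K$ is \emph{homotopy-ribbon} if $\pi(K)\to\pi(D)$ is onto. It is \emph{fibered} if a fibration of the exterior of $K$ over the circle extends over the exterior of $D$. Both properties, and that of being ribbon, are preserved by the boundary sum $\natural$.

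\subsection{Distances}

A \emph{stabilization} of a connected surface $\Sigma\subset B^4$ is surgery along an embedded 1--handle $D^2\times I$ that meets $\Sigma$ in $D^2\times\partial I$. We require the result to be orientable.

\begin{definition}
Let $D$ and $D'$ be slice disks for $K$. Then $d(D,D')$ is the least $\ell$ for which there are 2--knots $S$ and $S'$ such that $D\#S$ and $D'\#S'$ become ambiently isotopic rel.\ boundary after $\ell$ stabilizations of each. Omitting the words ``rel.\ boundary'' defines $\df(D,D')$.
\end{definition}

\subsection{A lower bound}

A \emph{coefficient ring} is a commutative $\Lambda$--algebra $R$ in which every ideal is principal. Over such a ring, a submodule of a module with $\ell$ generators can again be generated by $\ell$ elements. We write $\overline R$ for the same ring with $t$ acting as $t^{-1}$. For a connected surface $\Sigma$ bounded by $K$, set
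$$V_R=\Aa(K)\otimes_\Lambda R\qquad\text{and}\qquad P_R(\Sigma)=\ker\bigl(V_R\to\Aa(\Sigma)\otimes_\Lambda R\bigr).$$
When $R$ is $\C$ with $t$ acting as $\omega\neq 0$, we write $V_\omega$ and $P_\omega(\Sigma)$.

Let $\Gamma(K)$ be the group of additive automorphisms of $\Aa(K)$ induced by orientation-preserving diffeomorphisms of $S^3$ that preserve $K$, with all choices of base path allowed. Each $\gamma\in\Gamma(K)$ satisfies $\gamma t=t\gamma$ or $\gamma t=t^{-1}\gamma$. In the first case, $\gamma$ acts on $V_R$, and we put $P_R^\gamma(\Sigma)=\gamma(P_R(\Sigma))$. In the second, $\gamma$ gives an isomorphism $V_{\overline R}\to V_R$, and we put $P_R^\gamma(\Sigma)=\gamma(P_{\overline R}(\Sigma))$.

The following is the obstruction of~\cite{MP}, with general coefficients and with symmetries taken into account.

\begin{proposition}
\label{prop:lower}
Let $D$ and $D'$ be slice disks for $K$ with $\df(D,D')\leq\ell$. Then there is $\gamma\in\Gamma(K)$ such that, for every coefficient ring $R$, the module
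$$\bigl(P_R^\gamma(D)+P_R(D')\bigr)/P_R(D')$$
can be generated by $\ell$ elements. If $d(D,D')\leq\ell$, then one can take $\gamma=\id$.
\end{proposition}

\begin{proof}
The group $\pi(D\#S)$ is the amalgam of $\pi(D)$ and $\pi(S)$ along a meridian, so it retracts onto $\pi(D)$. Hence $\Aa(D)\to\Aa(D\#S)$ is split injective, and $P_R(D\#S)=P_R(D)$.

If $\Sigma_1$ is a stabilization of $\Sigma_0$, then $\pi(\Sigma_1)$ is obtained from $\pi(\Sigma_0)$ by identifying two meridians. Therefore $\Aa(\Sigma_1)\otimes R$ is the quotient of $\Aa(\Sigma_0)\otimes R$ by a cyclic submodule. It follows that $P_R(\Sigma_0)\subset P_R(\Sigma_1)$. The quotient $P_R(\Sigma_1)/P_R(\Sigma_0)$ embeds in that cyclic submodule, so it is cyclic.

Now let $\Sigma$ and $\Sigma'$ be isotopic surfaces obtained from $D$ and $D'$ by local knotting and at most $\ell$ stabilizations. The end of the isotopy restricts to a diffeomorphism of $(S^3,K)$. This induces some $\gamma\in\Gamma(K)$ with $P^\gamma_R(\Sigma)=P_R(\Sigma')$, and we can take $\gamma=\id$ if the isotopy is rel.\ boundary. Thus $P_R(\Sigma')$ contains both $P_R^\gamma(D)$ and $P_R(D')$. Since $P_R(\Sigma')/P_R(D')$ can be generated by $\ell$ elements, so can each of its submodules.
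\end{proof}

\section{The bridge number bound}
\label{sec:bridge}

This section is devoted to the following theorem and to a refinement for ribbon disks.

\begin{theorem}
\label{thm:bridge}
Let $K$ be a slice knot with bridge number $b$. Any two slice disks $D$ and $D'$ for $K$ satisfy $d(D,D')\leq b-1$.
\end{theorem}

We will construct a one-parameter family of surfaces that starts at a locally knotted copy of $D$ and ends at a locally knotted copy of $D'$. Lemma~\ref{lem:ends} identifies the two ends, and Lemma~\ref{lem:handles} describes what happens in between.

\subsection{Long knots and long disks}

Let $\Delta$ be the closed unit disk. Put $K$ in $b$--bridge position for the standard height function on $S^3$, and choose a subarc that runs monotonically from a minimum to a maximum. Drag its ends to the poles, and delete a thin neighborhood of it. What remains of $(S^3,K)$ is a pair $(\Delta\times I,\kappa)$, and we may assume that the arc $\kappa$ has the following properties.
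\begin{enumerate}
\item It agrees with $\{0\}\times I$ near heights $0$ and $1$.
\item The height function on $\kappa$ is Morse, with distinct critical values. Its critical points are $b-1$ minima below height $1/2$ and $b-1$ maxima above height $1/2$.
\end{enumerate}

Identify $B^4$ with $\Delta\times I\times I$, with corners rounded and with coordinates $(x,h,s)$. We do this so that $K$ consists of $\kappa\times\{0\}$ together with the other three sides of the square $\{0\}\times I\times I$. For any surface $\Omega$, we say that a surface in $\Delta\times\Omega$ is \emph{flat} over $Z\subset\Omega$ if it meets $\Delta\times Z$ exactly in $\{0\}\times Z$.

By uniqueness of collars, we can isotope $D$ and $D'$ rel.\ boundary so that each is the product of $\kappa$ with an interval near $s=0$, and each is flat over a neighborhood of the other three sides of $I\times I$. Fix a small $\epsilon>0$ such that both disks are flat wherever $h\leq3\epsilon$ or $h\geq1-3\epsilon$. In particular, $\kappa$ agrees with $\{0\}\times I$ at these heights.

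\subsection{A family of surfaces}

On $\C$, consider the functions
$$u(z)=\operatorname{Re}z^2\qquad\text{and}\qquad h(z)=\tfrac12\bigl(1+\operatorname{Im}z^2\bigr).$$
They are local coordinates away from $0$. The region $O=\{|u|\leq1,\ 0\leq h\leq1\}$ is an octagon. Let $e_0,e_1,e_2,e_3$ be its sides on which $|u|=1$, listed counterclockwise starting from the one that meets the positive real axis. The function $h$ maps each $e_i$ diffeomorphically onto $I$. The two sides with $h=1$ join $e_0$ to $e_1$ and $e_2$ to $e_3$. The two sides with $h=0$ join $e_1$ to $e_2$ and $e_3$ to $e_0$.

For $i=1,2,3$, let $\Omega_i$ be the component of $\{1\leq|u|\leq2,\ 0\leq h\leq1\}$ that contains $e_i$. The coordinates $h$ and $s=|u|-1$ identify $\Omega_i$ with $I\times I$. Put
$$\Omega=O\cup\Omega_1\cup\Omega_2\cup\Omega_3.$$
This is a disk with $e_0$ in its boundary. Up to rounding corners, we identify $I\times I$ with $\Omega$ so that $(h,0)$ is the point of $e_0$ of height $h$. This identifies $B^4$ with $\Delta\times\Omega$.

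We will need to recognize $D$ and $D'$ inside $\Delta\times\Omega$. A \emph{strip} is an embedding $j\colon[2\epsilon,1-2\epsilon]\times I\to\Omega$ that sends $(h,0)$ to the point of $e_0$ of height $h$. Let $D[j]$ be the disk that agrees with $(\id\times j)(D)$ over the image of $j$ and is flat elsewhere. Our identification restricts to a strip for which $D[j]=D$. Any two strips are isotopic through strips, as one sees by shrinking them into a collar of $e_0$. Since $D$ is flat near the three sides that move, every $D[j]$ is isotopic to $D$ rel.\ boundary. The same holds for $D'[j]$ and $D'$.

Next we vary the critical value of $h$. For $c\in[\epsilon,1-\epsilon]$, choose a smooth family of increasing diffeomorphisms $g_c\colon I\to I$ that are the identity near $0$ and $1$ and satisfy $g_c(h)=h+c-\frac12$ near $h=\frac12$. Choose a smooth function $\chi\colon\mathbb R\to I$ that is supported in $(-1,1)$ and equals $1$ near $0$. Define $h_c\colon\Omega\to I$ by
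$$h_c=(1-\chi(u))\,h+\chi(u)\,g_c(h).$$
Then $h_c=h$ near the $e_i$ and on the $\Omega_i$. In the coordinates $(u,h)$ we have $\partial h_c/\partial h>0$, so the only critical point of $h_c$ is $z=0$. Near that point,
\begin{equation}
\label{eq:saddle}
h_c(z)=c+\tfrac12\operatorname{Im}z^2.
\end{equation}

\begin{definition}
Let $\Sigma_c\subset\Delta\times\Omega$ be the union of
$$\{(x,z)\in\Delta\times O\mid (x,h_c(z))\in\kappa\}$$
with a copy of $D$ over $\Omega_1$, a second copy of $D$ over $\Omega_2$, and a copy of $D'$ over $\Omega_3$. The three copies are placed using the coordinates $(x,h,s)$.
\end{definition}

The pieces fit together smoothly, because on both sides of $e_1$, $e_2$ and $e_3$ they are products of $\kappa$ with an interval. Near $\partial B^4$, the set $\Sigma_c$ does not depend on $c$, and its boundary is $K$.

\begin{lemma}
\label{lem:ends}
There are 2--knots $S$ and $S'$ such that $\Sigma_\epsilon$ is isotopic rel.\ boundary to $D\#S$ and $\Sigma_{1-\epsilon}$ is isotopic rel.\ boundary to $D'\#S'$.
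\end{lemma}

\begin{proof}
The surface $\Sigma_\epsilon$ is flat over $\{h_\epsilon\leq3\epsilon\}$. Since the only critical value of $h_\epsilon$ is $\epsilon$, the region $\{h_\epsilon\geq2\epsilon\}$ is a trivial bundle over $[2\epsilon,1]$, whose fiber is a pair of arcs. So this region consists of two rectangles. The first, $A$, runs from $e_0$ across $O$ to the far side of $\Omega_1$. The second, $A'$, runs from the far side of $\Omega_2$ across $O$ to the far side of $\Omega_3$. Over $A\cap O$ and over $A'\cap O$, the surface is the product of an interval with the part of $\kappa$ above height $2\epsilon$.

Over $A'$, the surface therefore consists of copies of $D$ and $D'$ joined by a product. This is a disk, and it is flat near all of $\partial A'$. Let $\Sigma^\circ$ be the result of replacing it by the flat disk $\{0\}\times A'$. The replacement takes place in a 4--ball, a slightly shrunken copy of $\Delta\times A'$, that meets $\Sigma^\circ$ in a standard disk. Hence $\Sigma_\epsilon=\Sigma^\circ\#S$ for a 2--knot $S$.

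The surface $\Sigma^\circ$ is flat outside $A$, and over $A$ it is $D$ with its product collar lengthened. So $\Sigma^\circ=D[j]$ for a strip $j$, and it is isotopic to $D$ rel.\ boundary.

For $\Sigma_{1-\epsilon}$, apply the same argument to the region $\{h_{1-\epsilon}\leq1-2\epsilon\}$. One of its two rectangles joins $e_0$ to $\Omega_3$, which carries $D'$. The other joins $\Omega_1$ to $\Omega_2$ and contributes a local knot $S'$.
\end{proof}

\begin{lemma}
\label{lem:handles}
Up to isotopy rel.\ boundary, $\Sigma_{1/2}$ is obtained from each of $\Sigma_\epsilon$ and $\Sigma_{1-\epsilon}$ by $b-1$ stabilizations.
\end{lemma}

\begin{proof}
Let $M=\bigcup_c\Sigma_c\times\{c\}\subset B^4\times[\epsilon,1-\epsilon]$. The part $M_O$ of $M$ lying over $O$ is the preimage of $\kappa$ under the map $(x,z,c)\mapsto(x,h_c(z))$. This map is a submersion, because $dh_c\neq0$ for $z\neq0$, while $\partial h_c/\partial c=1$ at $z=0$. So $M_O$ is a smooth, orientable 3--manifold. The rest of $M$ consists of three 3--balls, each a slice disk times $[\epsilon,1-\epsilon]$, and each attached to $M_O$ along a disk. Thus $M$ is a smooth, orientable 3--manifold, and it is a product near $\partial B^4\times[\epsilon,1-\epsilon]$.

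Consider the function $c$ on $M$. It has no critical points in the three balls. Parametrize $\kappa$ by $r\mapsto(x(r),\eta(r))$. This identifies $M_O$ with the hypersurface $\eta(r)=h_c(z)$ in $(r,z,c)$--space. The critical points of $c$ on this hypersurface are the points with $\eta'(r)=0$ and $z=0$. There is one for each critical point of $\eta$, and by~\eqref{eq:saddle} the hypersurface near it is the graph
$$c=\eta(r)-\tfrac12\operatorname{Im}z^2.$$
So each minimum of $\eta$ gives a nondegenerate critical point of index one, each maximum gives one of index two, and the critical values are those of $\eta$.

It follows that $c$ has exactly $b-1$ critical points below $1/2$, all of index one, and exactly $b-1$ above $1/2$, all of index two. Between critical values, $\Sigma_c$ changes by an ambient isotopy rel.\ boundary. When $c$ increases past a critical point of index one, or decreases past one of index two, $\Sigma_c$ changes by surgery along an embedded 1--handle. The surfaces $\Sigma_\epsilon$ and $\Sigma_{1-\epsilon}$ are connected by Lemma~\ref{lem:ends}, and all regular levels are orientable because $M$ is. So these surgeries are stabilizations.
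\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
By Lemmas~\ref{lem:ends} and~\ref{lem:handles}, both $D\#S$ and $D'\#S'$ become isotopic rel.\ boundary to $\Sigma_{1/2}$ after $b-1$ stabilizations.
\end{proof}

\subsection{Distance from a ribbon disk}

When one of the two disks is ribbon, there is a second bound. Its proof adapts Miyazaki's argument that the unknotting number of a ribbon 2--knot is at most its fusion number~\cite{Miyazaki}.

\begin{proposition}
\label{prop:bands}
Let $D_0$ be a ribbon disk for $K$ with $n$ bands. Then $d(D_0,D)\leq n$ for every slice disk $D$ for $K$.
\end{proposition}

\begin{proof}
Read from the boundary inward, $D_0$ consists of moves along bands $\beta_1,\dots,\beta_n$ that turn $K$ into an unlink $L$, followed by disjoint disks $\delta_0,\dots,\delta_n\subset S^3$ that cap off $L$. Let $\Sigma$ be the disk with the following movie. Perform the band moves, and cap off with $\delta_1,\dots,\delta_n$, leaving the unknot $\partial\delta_0$. Then reverse these steps to return to $K$, and finish with $D$. The part of $\Sigma$ outside the level of the unknot is a punctured copy of $D_0$, and the part inside is a punctured 2--knot $S$. So $\Sigma=D_0\#S$.

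For $1\leq i\leq n$, the product of $\delta_i$ with the time interval between its two appearances is a 1--handle for $\Sigma$. Stabilizing along these $n$ handles gives the movie $K\to L\to K$, followed by $D$. The same surface is obtained from $D$ by stabilizing along the products of the $n$ bands $\beta_i$ with a time interval.
\end{proof}

\section{Disks for sums of generalized square knots}
\label{sec:gsks}

Fix coprime integers $p>q>1$, and write $T=T_{p,q}$ and $Q=Q_{p,q}$. Our aim in this section is the following.

\begin{theorem}
\label{thm:fibered}
Let $p>q>1$ be coprime and let $k\geq1$. The knot $\#^kQ_{p,q}$ bounds infinitely many fibered, homotopy-ribbon disks, any two of which satisfy $\df\geq k$. If $q=2$, these disks can be taken to be ribbon.
\end{theorem}

We first find infinitely many disks for $Q$ with distinct kernels on the rational Alexander module. We then show that the symmetries of $\#^kQ$ act on its Alexander module through a finite group.

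\subsection{Infinitely many kernels}

The construction below is that of Meier and Zupan. They define disks $D_{c/d}$ for $Q$, indexed by the fractions with even numerator, and we use two of their results.
\begin{enumerate}
\item[(a)] Every fibered, homotopy-ribbon disk for $Q$ in a homotopy 4--ball is equivalent rel.\ boundary to some $D_{c/d}$, and the homotopy 4--ball is diffeomorphic to $B^4$ \cite[Theorem~1.6]{MZ1}.
\item[(b)] If $q=2$, then $D_{2/d}$ is ribbon for every odd integer $d$ \cite[Theorem~1.6]{MZ2}.
\end{enumerate}

The exterior $E$ of $T$ fibers over the circle, with fiber $F$ and with a monodromy $\varphi$ of order $pq$ that rotates $\partial F$ through $2\pi/pq$. The quotient $F/\varphi$ is a disk with two cone points. The product ribbon disk for $Q$ has exterior $W=E\times[-1,1]$, and $Y=\partial W$ is the 0--surgery on $Q$. The manifold $W$ fibers with fiber the handlebody $H=F\times[-1,1]$. So $Y$ fibers with fiber
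$$\widehat F=\partial H=F_-\cup(\partial F\times[-1,1])\cup F_+$$
and monodromy $\widehat\varphi=\varphi\times\id$. We identify $\Aa(Q)$ with $H_1(\widehat F)=H_1(F_-)\oplus H_1(F_+)$, where the two summands come from the two summands of $Q$.

We use two diffeomorphisms of $\widehat F$ that commute with $\widehat\varphi$. The first, $\sigma$, is the identity on $F_-$ and is $\varphi$ on $F_+$. On the annulus between them, it rotates the circles through angles that increase from $0$ to $2\pi/pq$. For the second, take a properly embedded arc in $F/\varphi$ that separates the cone points. Its preimage consists of arcs $a_1,\dots,a_{pq}$, which are freely permuted by $\varphi$ and cut $F$ into disks. Let $\Ll_0$ be the union of the curves $c_i=\partial(a_i\times[-1,1])$. Let $\tau$ be the product of the right-handed Dehn twists about the $c_i$, chosen equivariantly.

For $m\in\Z$, the map $\tau^m\sigma$ induces a fiber-preserving diffeomorphism of $Y$. Attach a 0--framed 2--handle to $S^3\times I$ along $Q$, and use this diffeomorphism to glue $W$ to the resulting boundary component $Y$. Since $\pi_1(Y)\to\pi_1(W)$ is onto, the union is simply connected. It has boundary $S^3$ and Euler characteristic one, so it is a homotopy 4--ball. The core of the 2--handle extends to a disk $D_m$ bounded by $Q$. This disk has exterior $W$ and is fibered and homotopy-ribbon. By (a), we may regard $D_m$ as a disk in $B^4$.

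The handlebody fiber of $D_m$ is the one in which the curves $\tau^m\sigma(\Ll_0)$ bound disks. In the notation of~\cite{MZ1,MZ2}, the fiber of $D_{c/d}$ is determined in the same way by the preimage of the curve of slope $c/d$ on the pillowcase $\widehat F/\widehat\varphi$, and $\Ll_0$ lies over the slope $0$. The maps $\sigma$ and $\tau$ cover Dehn twists about the slopes $\infty$ and $0$. The first twist takes the slope $0$ to $\pm2/1$, and the second does not change numerators. Thus $D_m=D_{2/d}$ for an odd integer $d$. By (b), it is ribbon when $q=2$.

\begin{proposition}
\label{prop:kernels}
The subspaces $\ker(\Aa_\Q(Q)\to\Aa_\Q(D_m))$, for $m\in\Z$, are pairwise distinct.
\end{proposition}

\begin{proof}
We use rational coefficients. Let $L=\ker(H_1(\widehat F)\to H_1(H))=\{(x,-x)\}$ and $L'=\sigma_*L=\{(x,-\varphi_*x)\}$. The kernel for $D_m$ is $\tau_*^mL'$. Since $\varphi_*-1$ is invertible, $H_1(\widehat F)=L\oplus L'$.

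With a suitable sign convention for the intersection form, $\tau_*=1+N$, where
$$N(x)=\sum_i(x\cdot c_i)\,[c_i].$$
The classes $[c_i]$ lie in the Lagrangian $L$, so $N$ has image in $L$ and vanishes on $L$. In particular, $\tau_*^m=1+mN$. The arcs $a_i$ cut $F$ into disks, so some $[c_i]$ is nonzero. As $x\cdot N(x)=\sum_i(x\cdot c_i)^2$, it follows that $N\neq0$.

Suppose that $\tau_*^mL'=\tau_*^nL'$ with $m\neq n$. Then $1+(m-n)N$ preserves $L'$, so $N(L')\subset L\cap L'=0$. Hence $N$ vanishes on $L\oplus L'$, which is a contradiction.
\end{proof}

The action of $t$ on $\Aa(Q)\otimes\C$ has finite order, so $V_\zeta$ can be identified with its $\zeta$--eigenspace. The complexified kernel for $D_m$ is then the sum of the spaces $P_\zeta(D_m)$ over the roots $\zeta$ of the Alexander polynomial of $T$. These roots are simple. So each $V_\zeta$ is a plane $\C\oplus\C$, with one axis for each summand of $Q$.

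By Proposition~\ref{prop:kernels}, there is a root $\zeta$ for which $P_\zeta(D_m)$ takes infinitely many values. Fix this $\zeta$. There is then an infinite set $\mathcal M\subset\Z$ such that
\begin{equation}
\label{eq:graphs}
P_\zeta(D_m)=\{(v,s_mv)\mid v\in\C\}\quad\text{for }m\in\mathcal M,\quad\text{with the numbers $s_m\in\C$ pairwise distinct.}
\end{equation}

\subsection{The action of symmetries}

Let $K=\#^kQ$. Write $\Aa(K)=\Aa_-\oplus\Aa_+$, where $\Aa_-$ comes from the $k$ summands $\overline T$ and $\Aa_+$ comes from the $k$ summands $T$.

\begin{lemma}
\label{lem:finite}
The group $\Gamma(K)$ is finite, and it preserves $\Aa_-$ and $\Aa_+$.
\end{lemma}

\begin{proof}
The JSJ decomposition of the exterior of $K$ consists of a composing space and the exteriors $E_1,\dots,E_{2k}$ of the prime summands; see~\cite{Budney}. The module $\Aa(K)$ is the direct sum of the Alexander modules $\Aa_i$ of the $E_i$. After an isotopy, an orientation-preserving diffeomorphism of the exterior permutes the $E_i$. Since $T$ is chiral, it does not take an exterior of $T$ to one of $\overline T$.

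The induced automorphism of $\pi(K)$ takes each $\pi_1(E_i)$ to a conjugate of some $\pi_1(E_j)$. Conjugations act on Alexander modules as powers of $t$. So each $\gamma\in\Gamma(K)$ takes $\Aa_i$ to $\Aa_j$ by a power of $t$ composed with a map induced by an isomorphism $\pi_1(E_i)\to\pi_1(E_j)$. There are finitely many such maps, because $t^{pq}=1$ on $\Aa(K)$ and the outer automorphism group of a torus knot group has order two~\cite{Schreier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibered}]
For $m\in\mathcal M$, let $D_m^k=\natural^kD_m$. This is a fibered, homotopy-ribbon disk for $K$, and it is ribbon if $q=2$. The splitting $\Aa(K)=\Aa_-\oplus\Aa_+$ gives $V_\zeta=\C^k\oplus\C^k$. Alexander modules are additive under boundary sum, so by~\eqref{eq:graphs} the subspace $P_\zeta(D_m^k)$ is the graph of $s_m\cdot\id\colon\C^k\to\C^k$.

The subspace $P_{\zeta^{-1}}(D_m^k)$ is the complex conjugate of $P_\zeta(D_m^k)$, so it is a graph as well. By Lemma~\ref{lem:finite}, for each $\gamma\in\Gamma(K)$ the subspace $P_\zeta^\gamma(D_m^k)$ is the graph of a linear map $G_{\gamma,m}\colon\C^k\to\C^k$. It meets $P_\zeta(D_n^k)$ trivially unless $s_n$ is an eigenvalue of $G_{\gamma,m}$.

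Since $\Gamma(K)$ is finite, we can choose distinct $m_1,m_2,\ldots\in\mathcal M$ inductively so that $s_{m_j}$ is not an eigenvalue of $G_{\gamma,m_i}$ for any $i<j$ and any $\gamma$. Then, for all $i<j$ and all $\gamma$,
$$\dim\Bigl(\bigl(P^\gamma_\zeta(D^k_{m_i})+P_\zeta(D^k_{m_j})\bigr)/P_\zeta(D^k_{m_j})\Bigr)=k.$$
Proposition~\ref{prop:lower} gives $\df(D^k_{m_i},D^k_{m_j})\geq k$.
\end{proof}

\section{Other examples}
\label{sec:examples}

We give two more families of ribbon disks. The first has hyperbolic boundary, and for the second we can compute $d$ exactly.

\subsection{Hyperbolic knots}

As in~\cite[Section~5]{MM}, we transport disks along a concordance. Silver and Whitten~\cite{SW} proved that for every knot $K_0$ there are hyperbolic knots $K$ of arbitrarily large volume that have the same Alexander polynomial as $K_0$ and are ribbon concordant to $K_0$. The direction is that of~\cite{Gordon}: the union of the concordance with a ribbon disk for $K_0$ is a ribbon disk for $K$.

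\begin{corollary}
\label{coro:hyperbolic}
For each $k\geq1$ there are infinitely many hyperbolic knots, each of which bounds infinitely many ribbon disks with pairwise distances $\df\geq k$.
\end{corollary}

\begin{proof}
Let $K_0=\#^{2k}Q_{3,2}$, let $K$ be any of the knots above, and let $C$ be the concordance. The map $\pi(K)\to\pi(C)$ is onto~\cite{Gordon}, so $\Aa_\Q(K)\to\Aa_\Q(C)$ is onto. The exterior of $C$ is built on that of $K_0$ from equally many 1--handles and 2--handles. Their boundary matrix over $\Lambda$ is invertible at $t=1$, so it is injective. Hence $\Aa_\Q(K_0)\to\Aa_\Q(C)$ is injective (compare~\cite{Gilmer}). The Alexander polynomials of $K$ and $K_0$ agree, so both maps are isomorphisms by a dimension count.

For $m\in\mathcal M$, let $\widetilde D_m=C\cup D_m^{2k}$, a ribbon disk for $K$. By the Mayer--Vietoris sequence, these isomorphisms identify $\Aa_\Q(K)\to\Aa_\Q(\widetilde D_m)$ with $\Aa_\Q(K_0)\to\Aa_\Q(D_m^{2k})$. So the spaces $P_\zeta(\widetilde D_m)$ have dimension $2k$, and any two of them meet trivially. The outer automorphism group of $\pi(K)$ is finite by Mostow rigidity, and $t$ has finite order on $\Aa_\Q(K)$. Therefore $\Gamma(K)$ acts on $\Aa_\Q(K)$ through a finite group.

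For fixed $m$, there are thus finitely many subspaces $U=P^\gamma_\zeta(\widetilde D_m)$, each of dimension $2k$. For each such $U$, at most one $n\in\mathcal M$ satisfies $\dim(U\cap P_\zeta(\widetilde D_n))>k$. So we can choose an infinite sequence in $\mathcal M$ in which each term avoids these exceptional values for all earlier terms. By Proposition~\ref{prop:lower}, any two of the corresponding disks satisfy $\df\geq 2k-k=k$.
\end{proof}

\subsection{Twist-spun disks}

The twist-spun disks for $J\#\overline J$ are the images of the product disk under the powers of a diffeomorphism of $B^4$ that restricts to the twist along the decomposing sphere. They are isotopic to one another. However, they have pairwise distances $d\geq1$ whenever $J$ is nontrivial~\cite[Theorem~3.1]{MM}.

\begin{corollary}
Let $J$ be the sum of $k$ figure-eight knots. Any two distinct twist-spun disks for $J\#\overline J$ satisfy $d=k$, and every slice disk for $J\#\overline J$ is within distance $k$ of each of them.
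\end{corollary}

\begin{proof}
The knot $J$ has a $(k+1)$--bridge presentation, so the product disk is ribbon with $k$ bands. By Proposition~\ref{prop:bands}, every slice disk is within distance $k$ of the product disk. Applying the twisting diffeomorphism gives the same bound for each twist-spun disk.

Let $\omega=(3+\sqrt5)/2$, a root of the Alexander polynomial of the figure-eight knot. Then $V_\omega=\C^k\oplus\C^k$, and $P_\omega$ of the product disk is the antidiagonal. The twist conjugates the group of one summand by a meridian, so it multiplies one factor of $V_\omega$ by $\omega^{\pm1}$. Since $\omega$ is not a root of unity, distinct twist-spun disks have complementary subspaces $P_\omega$. Proposition~\ref{prop:lower} gives $d\geq k$.
\end{proof}

\section{Sharpness of the bridge number bound}
\label{sec:sharp}

The kernels used so far have half the dimension of $V_\omega$. To reach the bound of Theorem~\ref{thm:bridge}, we construct disks for which $P_R$ is all of $V_R$, where the ring $R$ depends on the disk. The tool is the following modification of a slice disk.

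\begin{lemma}
\label{lem:divide}
Let $D$ be a slice disk for $K$, let $\alpha\in\Aa(D)$, and let $f\in\Lambda$ satisfy $f(1)=1$. There is a slice disk $D^+$ for $K$ with
$$\Aa(D^+)\cong\bigl(\Aa(D)\oplus\Lambda y\bigr)/\Lambda(fy-\alpha),$$
such that $\Aa(K)\to\Aa(D^+)$ is induced by $\Aa(K)\to\Aa(D)$.
\end{lemma}

\begin{proof}
Let $S$ be an unknotted 2--sphere in a small ball disjoint from $D$. The complement of $D\cup S$ has fundamental group $G=\pi(D)*\langle x\rangle$, where $x$ is a meridian of $S$. Let $\mu$ be a meridian of $D$. Tubing $S$ to $D$ along an arc, compatibly with orientations, gives a slice disk $D^+$. Its group is the quotient of $G$ by a relation $x=w\mu w^{-1}$, and every $w\in G$ is realized by some arc.

Let $G_0$ be the kernel of the homomorphism $G\to\Z$ that sends $x$ and $\mu$ to $1$, and put $y=x\mu^{-1}$. Since $G=\pi(D)*\langle y\rangle$, we have $H_1(G_0)=\Aa(D)\oplus\Lambda y$. For $w\in G_0$, the relator $xw\mu^{-1}w^{-1}$ has class $y+(t-1)[w]$. The module $\Aa(D^+)$ is the quotient of $H_1(G_0)$ by the submodule that this class generates.

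Write $f=1+(t-1)v$ with $v\in\Lambda$, and $\alpha=(1-t)a$ with $a\in\Aa(D)$. Choose $w$ with $[w]=vy+a$. Then the relator has class $fy-\alpha$.
\end{proof}

For a slice disk $D$, let $\rho(D)$ be the least number of generators of the image of $\Aa_\Q(K)\to\Aa_\Q(D)$ as a $\Q[t^{\pm1}]$--module.

\begin{proposition}
\label{prop:rho}
Let $D$ be a slice disk for $K$ with $\rho=\rho(D)\geq1$. Then $K$ bounds slice disks $D^{(1)},D^{(2)},\dots$ with $\df(D^{(i)},D^{(j)})\geq\rho$ for all $i\neq j$.
\end{proposition}

\begin{proof}
We begin by choosing the coefficient rings. The module $\Aa(D)$ is finitely generated and equals $(1-t)\Aa(D)$. By Nakayama's lemma, it is annihilated by some $\theta_0\in\Lambda$ with $\theta_0(1)=1$. Put $\theta(t)=\theta_0(t)\theta_0(t^{-1})$, and for a prime $p$ put $R_p=\F_p[t^{\pm1}]/(\theta)$. This is a coefficient ring, $\overline{R}_p\cong R_p$ as $\Lambda$--algebras, and $\Aa(D)\otimes R_p=\Aa(D)/p\Aa(D)$.

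Let $B\subset\Aa(D)$ be the image of $\Aa(K)$. We claim that, for all but finitely many $p$, the module $V_{R_p}/P_{R_p}(D)$ cannot be generated by $\rho-1$ elements. This module is the image of $B$ in $\Aa(D)/p\Aa(D)$. Since $\Lambda$ is Noetherian, the $\Z$--torsion of $\Aa(D)/B$ is annihilated by a single nonzero integer. So for all but finitely many $p$, that image is $B/pB$.

Now $B\otimes\Q$ needs $\rho$ generators, so the Fitting ideal $\operatorname{Fitt}_{\rho-1}(B)$ generates a proper ideal of $\Q[t^{\pm1}]$. By Gauss's lemma, $\operatorname{Fitt}_{\rho-1}(B)\subset g\Lambda$ for some primitive, nonconstant $g\in\Z[t]$ with $g(0)\neq0$. If $p$ divides neither the leading nor the constant coefficient of $g$, then $g$ is not a unit in $\F_p[t^{\pm1}]$. In that case $\operatorname{Fitt}_{\rho-1}(B/pB)$ is a proper ideal of $\F_p[t^{\pm1}]$, which proves the claim.

Let $p_1,p_2,\dots$ be distinct primes for which the claim holds. For each $j$, choose an integer $c_j$ that is $1$ modulo $p_j$ and $0$ modulo $p_1,\dots,p_{j-1}$. Set
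$$f_j=1+c_j(\theta-1).$$
Then $f_j(1)=1$. Moreover, $f_j=0$ in $R_{p_j}$, and $f_j=1$ in $R_{p_i}$ for $i<j$. Let $\alpha_1,\dots,\alpha_r$ generate $B$. Applying Lemma~\ref{lem:divide} once for each generator gives a slice disk $D^{(j)}$ with
$$\Aa(D^{(j)})\cong\bigl(\Aa(D)\oplus\Lambda y_1\oplus\dots\oplus\Lambda y_r\bigr)/\langle f_jy_1-\alpha_1,\dots,f_jy_r-\alpha_r\rangle.$$

Fix $i<j$, and let $R=R_{p_i}$. Since $f_i=0$ in $R$, the elements $\alpha_1,\dots,\alpha_r$ all vanish in $\Aa(D^{(i)})\otimes R$. So $P_R(D^{(i)})=V_R$. As $\overline R\cong R$, we also have $P_R^\gamma(D^{(i)})=V_R$ for every $\gamma\in\Gamma(K)$. Since $f_j=1$ in $R$, the map $\Aa(D)\otimes R\to\Aa(D^{(j)})\otimes R$ is an isomorphism, so $P_R(D^{(j)})=P_R(D)$. Therefore, for every $\gamma$,
$$\bigl(P_R^\gamma(D^{(i)})+P_R(D^{(j)})\bigr)/P_R(D^{(j)})=V_R/P_R(D).$$
This module needs at least $\rho$ generators, so $\df(D^{(i)},D^{(j)})\geq\rho$ by Proposition~\ref{prop:lower}.
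\end{proof}

\begin{theorem}
\label{thm:sharp}
Let $b\geq 2$, let $J$ be a nontrivial 2--bridge slice knot, and let $K=\#^{b-1}J$, which has bridge number $b$. Then $K$ bounds infinitely many slice disks, any two of which satisfy $\df=d=b-1$.
\end{theorem}

\begin{proof}
The bridge number of $K$ is given by Schubert's additivity theorem~\cite{Schubert}. A nontrivial 2--bridge knot has determinant greater than one, so $\Aa_\Q(J)\neq0$. Let $D_J$ be a slice disk for $J$. The kernel of $\Aa_\Q(J)\to\Aa_\Q(D_J)$ is its own orthogonal complement for the nonsingular Blanchfield pairing; see~\cite[Theorem~4.4]{COT}. Hence the image of this map is nonzero.

Over $\Q[t^{\pm1}]$, the direct sum of $b-1$ copies of a nonzero, finitely generated module needs at least $b-1$ generators. So $\rho(\natural^{b-1}D_J)\geq b-1$. By Proposition~\ref{prop:rho} and Theorem~\ref{thm:bridge}, $K$ bounds infinitely many slice disks, any two of which satisfy
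$$b-1\leq\df\leq d\leq b-1.$$
This completes the proof.
\end{proof}

\end{document}
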